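\documentclass[12pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\KK}{{\bf K}}
\newcommand{\PP}{{\bf P}}
\newcommand{\BB}{{\bf B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{{\rm Id}}
\newcommand{\kkk}{\null\hfill $\Box$\smallskip}
\newcommand{\proof}{{\noindent\bf Proof:{\ \ }}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\vein}{vein}
\DeclareMathOperator{\ovr}{ovr}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Short proofs of the estimates for the vertex index of convex bodies
\footnote{Keywords: convex body, vertex index, outer volume ratio,
cone-volume measure, volumetric spanner.
2020 Mathematics Subject Classification: 52A40, 52A23, 46B07.}}
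\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof, about a page long, of the two-sided estimate of
Bezdek and Litvak for the vertex index of a centrally symmetric convex body
$\KK\subset\R^d$. It yields the stronger inequalities
$$
  \sqrt{\frac{2\pi}{e^3}}\ \frac{d^{3/2}}{\ovr(\KK)}
  \le \vein(\KK)\le (3d)^{3/2},
$$
where $\ovr(\KK)$ is the outer volume ratio. The lower estimate comes from
covering a polytope by simplices, and the upper one from maximizing a
determinant. By a separate short argument, based on the divergence theorem,
we show that the vertex index of the Euclidean ball equals $2d^{3/2}$ for
every $d$. Bezdek and Litvak proved this for $d=2,3$ and conjectured it in
general.
\end{abstract}

\section{Introduction}

Let $d\ge 2$, and let $\KK\subset\R^d$ be a $0$-symmetric convex body, that is,
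the unit ball of a norm $\|\cdot\|_{\KK}$. Suppose that we enclose $\KK$ in a
polytope and pay for each vertex its norm. The infimum of the total cost,
$$
  \vein(\KK)=\inf\left\{\sum_{i=1}^N\|p_i\|_{\KK}\ \Big|\
  N\ge 1,\ \ \KK\subset\conv\{p_i\}_{i\le N}\right\},
$$
is the {\it vertex index} of $\KK$. Bezdek and Litvak \cite{BL} introduced it
in connection with the illumination problem. Their main result (Theorem~C in
\cite{BL}) says that
\begin{equation}\label{old}
  \frac{d^{3/2}}{\sqrt{2\pi e}\ \ovr(\KK)}\le\vein(\KK)\le C\,d^{3/2}\ln(2d),
\end{equation}
where $C$ is an absolute constant and $\ovr(\KK)$ is the outer volume ratio of
$\KK$. They also computed the vertex index of the Euclidean unit ball
$\BB_2^d$ for $d=2,3$ (Theorem~A in \cite{BL}). The purpose of this note is to
prove both results from scratch by much shorter arguments. In each case the
argument gives more than the original statement. We begin with the ball.

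\medskip

\noindent
{\bf Theorem A\ }{\it
In every dimension $d\ge 2$,
$$
  \vein(\BB_2^d)=2d^{3/2}.
$$
}

This is Conjecture~B of \cite{BL}, which is still listed as open in the recent
paper \cite{I}. The lemma behind Theorem~A also gives, in one line, the
following theorem of Gluskin and Litvak \cite{GL1}.

\medskip

\noindent
{\bf Theorem B\ }{\it
Every $0$-symmetric convex body $\KK\subset\R^d$ satisfies
$\vein(\KK)\ge 2d$, and cross-polytopes give equality.
}

\medskip

Theorems A and B are proved in Section~\ref{secball}. Our form of (\ref{old})
is the next statement. It combines Theorems~\ref{lower} and~\ref{upper} of
Section~\ref{secgen}, and that section can be read without
Section~\ref{secball}.

\medskip

\noindent
{\bf Theorem C\ }{\it
Let $d\ge 2$ and let $\KK\subset\R^d$ be a $0$-symmetric convex body. Then
$$
  \sqrt{\frac{2\pi}{e^3}}\ \frac{d^{3/2}}{\ovr(\KK)}
  \le \vein(\KK)\le (3d)^{3/2}.
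$$
}

The constant on the left is $2\pi/e>2$ times the one in (\ref{old}), and
$3^{3/2}<4\ln 4$. Hence Theorem~C contains (\ref{old}) with $C=4$. The
logarithm in (\ref{old}) was first removed by Gluskin and Litvak \cite{GL2},
who obtained $\vein(\KK)\le 24\,d^{3/2}$. By Theorem~A, our constant
$3^{3/2}=5.19\ldots$ cannot be lowered below $2$.

\section{Notation}

We write $\la\cdot,\cdot\ra$ and $|\cdot|$ for the standard inner product and
the Euclidean norm, and $e_1,\dots,e_d$ for the standard basis. The symbols
$\vol$ and $\vol_{d-1}$ stand for $d$- and $(d-1)$-dimensional volume. The
polar of a set $\PP$ is
$\PP^{\circ}=\{v\mid \la x,v\ra\le 1 \mbox{ for all } x\in\PP\}$.

For $y\in\R^d$, the operator $y\otimes y$ sends $x$ to $\la y,x\ra y$. Its
eigenvalues are $|y|^2,0,\dots,0$, so
\begin{equation}\label{rankone}
  \tr(y\otimes y)=|y|^2,\qquad \det(\Id\pm y\otimes y)=1\pm|y|^2 .
\end{equation}

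The {\it outer volume ratio} $\ovr(\KK)$ is the infimum of
$(\vol({\cal E})/\vol(\KK))^{1/d}$ over the ellipsoids ${\cal E}\supset\KK$.
Since $\KK=-\KK$, moving the center of such an ellipsoid to $0$ preserves the
inclusion, so only $0$-symmetric ellipsoids need to be considered. Neither
$\ovr(\KK)$ nor $\vein(\KK)$ changes under an invertible linear map.

To evaluate a constant we shall use
\begin{equation}\label{numbers}
  d!\ge\left(\frac{d}{e}\right)^{d},\qquad
  d!\,\vol(\BB_2^d)\ge\left(\frac{2\pi d}{e}\right)^{d/2}.
\end{equation}
The first inequality follows from $e^d\ge d^d/d!$. For the second, note that
$d!\,\vol(\BB_2^d)=\int_{\R^d}e^{-|x|}\,dx$ and $|x|\le d/2+|x|^2/(2d)$.

\section{Relations to earlier work}

Nothing quoted in this section is used in the proofs. We describe the previous
arguments and indicate which ideas we have borrowed.

The lower estimate in (\ref{old}) rests on an upper bound for the volume of
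$\conv\{p_i\}$ in terms of $\sum|p_i|$. In \cite{BL}, and again in \cite{BCH},
one symmetrizes the polytope, applies a theorem of Ball and Pajor \cite{BP} to
its polar, and returns by means of the Santal\'o inequality.
Lemma~\ref{volume} below needs neither theorem. It covers the polytope by
simplices and applies Hadamard's inequality to each. For points in the unit
ball this device is familiar from the study of Gluskin's polytopes \cite{G}.
What we add is the observation that, if the lengths $|p_i|$ are kept, the
resulting sum is at most $(\sum|p_i|)^d/(d!)^2$, and that this bound already
has the right order.

The upper estimate was deduced in \cite{BL} from Rudelson's theorem on
approximate John decompositions \cite{R1,R2}, and in \cite{GL2} from the
sparsification theorem of Batson, Spielman and Srivastava \cite{BSS}. Closest
to our proof is the work on {\it volumetric spanners}. These are families
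$x_1,\dots,x_m\in\KK$ such that each point of $\KK$ equals $\sum a_ix_i$ with
$\sum a_i^2\le 1$. Hazan, Karnin and Meka \cite{HKM} constructed spanners with
$m\le 12d$ using \cite{BSS}. Bhaskara, Mahabadi and Vakilian \cite{BMV}
obtained spanners of linear size by fixing $m$ and increasing
$\det\sum x_i\otimes x_i$ through exchanges of one point for another. That
method goes back to Fedorov \cite{F}; see also \cite{MSTX,MO}. By the
Cauchy--Schwarz inequality a spanner gives $\vein(\KK)\le 2m^{3/2}$, so the
order $d^{3/2}$ can also be extracted from \cite{HKM,BMV}. The idea of
maximizing the determinant thus belongs to these earlier works. Our
modification is to leave $m$ free and to charge a fixed factor for each point.
The analysis of exchanges, which are perturbations of rank two, then
disappears, and (\ref{rankone}) is all that is needed.

The value of $\vein(\BB_2^3)$ was found in \cite{BL} by spherical geometry,
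with a case analysis on the number of vertices and numerical checks. Our proof
of Theorem~A averages over a triangulation of the boundary of the enclosing
polytope. Ivanov \cite{I} used such an average, with Gaussian weights, to solve
Zong's problem on $2d$ half-spaces. We weight by the volumes of cones instead.
The operator $M$ that appears in this way defines, up to a scalar factor, the
ellipsoid of Lutwak, Yang and Zhang \cite{LYZ}. A related quadratic inequality
for symmetric polytopes is due to Ball and Prodromou \cite{BPr}.

\section{The vertex index of the Euclidean ball}\label{secball}

Both Theorem~A and Theorem~B come from the following lemma.

\begin{lemma}\label{trace}
Let $\PP=\conv\{p_i\}_{i\le N}\subset\R^d$ contain $0$ in its interior. There
are finitely many vectors $v_F\in\PP^{\circ}$ spanning $\R^d$, and weights
$w_F>0$ with sum $1$, such that for every linear operator $T$ on $\R^d$
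$$
  2\tr T\le\sum_{i=1}^N\sum_F w_F\,|\la Tp_i,v_F\ra| .
$$
\end{lemma}

\proof
Triangulate each facet of $\PP$ without adding vertices, and let $F$ run over
the resulting $(d-1)$-simplices. The vertices of $F$ are $p_i$, $i\in I_F$, for
some set $I_F$ of $d$ indices. Let $n_F$ be the outer unit normal of $\PP$
along $F$, and let $h_F>0$ be the distance from $0$ to the hyperplane of $F$.
Put
$$
  v_F=\frac{n_F}{h_F},\qquad w_F=\frac{h_F\vol_{d-1}(F)}{d\,\vol(\PP)} .
$$
Then $\PP=\{x\mid\la x,v_F\ra\le 1\mbox{ for all }F\}$. Hence the $v_F$ lie in
$\PP^{\circ}$, and they span $\R^d$ because $\PP$ is bounded. The number $w_F$
is the fraction of the volume of $\PP$ occupied by the cone over $F$ with apex
$0$, so $\sum_F w_F=1$.

Apply the divergence theorem on $\PP$ to the constant vector fields and to the
field $x\mapsto Tx$. Since $\vol_{d-1}(F)\,n_F=d\,\vol(\PP)\,w_Fv_F$ and the
centroid of $F$ is $\frac1d\sum_{i\in I_F}p_i$, we get
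$$
  \sum_F w_Fv_F=0,\qquad
  \sum_F w_F\sum_{i\in I_F}\la Tp_i,v_F\ra=\tr T .
$$
The first identity shows that $\sum_F w_F\sum_{i=1}^N\la Tp_i,v_F\ra=0$.
Subtracting this from twice the second identity gives
$$
  2\tr T=\sum_F w_F\sum_{i=1}^N\eps_{F,i}\,\la Tp_i,v_F\ra ,
$$
where $\eps_{F,i}=1$ for $i\in I_F$ and $\eps_{F,i}=-1$ otherwise. It remains
to take absolute values.
\kkk

\medskip

\noindent
{\bf Proof of Theorem A:\ \ }
The convex hull of the $2d$ points $\pm\sqrt d\,e_j$ contains $\BB_2^d$, so
$\vein(\BB_2^d)\le 2d^{3/2}$.

Conversely, let $\BB_2^d\subset\PP=\conv\{p_i\}_{i\le N}$, and take $v_F$ and
$w_F$ from Lemma~\ref{trace}. The operator
$$
  M=\sum_F w_F\,v_F\otimes v_F
$$
is positive definite. Moreover $\tr M\le 1$, because
$v_F\in\PP^{\circ}\subset\BB_2^d$. Choose $T=M^{-1/2}$. By the
Cauchy--Schwarz inequality, for each $i$,
$$
  \sum_F w_F\,|\la Tp_i,v_F\ra|
  \le\Big(\sum_F w_F\la Tp_i,v_F\ra^2\Big)^{1/2}
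  =\la MTp_i,Tp_i\ra^{1/2}=|p_i| .
$$
Now the lemma, followed by Jensen's inequality for the convex function
$t^{-1/2}$ at the eigenvalues of $M$, yields
$$
  \sum_{i=1}^N|p_i|\ge 2\tr M^{-1/2}
  \ge 2d\left(\frac{\tr M}{d}\right)^{-1/2}\ge 2d^{3/2},
$$
as required.
\kkk

\medskip

\noindent
{\bf Proof of Theorem B:\ \ }
If $\KK\subset\PP=\conv\{p_i\}_{i\le N}$, then $v_F\in\KK^{\circ}$, so
$|\la p_i,v_F\ra|\le\|p_i\|_{\KK}$, and Lemma~\ref{trace} with $T=\Id$ gives
$2d\le\sum\|p_i\|_{\KK}$. A cross-polytope is the convex hull of $2d$ points of
norm one.
\kkk

\medskip

\noindent
{\bf Remark. }
If the convex hull of $2d$ points $p_i$ contains $\BB_2^d$, then Theorem~A and
the Cauchy--Schwarz inequality give $\sum|p_i|^2\ge 2d^2$. This is
Conjecture~4.1 of \cite{I}, where the implication is pointed out. In particular
$\max|p_i|\ge\sqrt d$, which is the polar form of the bound in Zong's problem
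proved there.

\section{The vertex index in the general case}\label{secgen}

We now prove the two halves of Theorem~C.

\subsection{A lower bound}

\begin{lemma}\label{volume}
If $\PP=\conv\{p_i\}_{i\le N}\subset\R^d$ contains $0$ in its interior, then
$$
  \vol(\PP)\le\frac{1}{(d!)^2}\Big(\sum_{i=1}^N|p_i|\Big)^d .
$$
\end{lemma}

\proof
Each point of $\PP$ lies on a segment joining $0$ to a point of some facet. By
Carath\'eodory's theorem, applied in the hyperplane of that facet, the latter
point is a convex combination of $d$ of the $p_i$. Thus $\PP$ is covered by the
sets $\conv\{0,p_{i_1},\dots,p_{i_d}\}$, $i_1<\dots<i_d$. By Hadamard's
inequality,
$$
  \vol(\PP)\le\frac1{d!}\sum_{i_1<\dots<i_d}|\det(p_{i_1},\dots,p_{i_d})|
  \le\frac1{d!}\sum_{i_1<\dots<i_d}|p_{i_1}|\cdots|p_{i_d}| .
$$
Each of the last products occurs $d!$ times in the expansion of
$(\sum|p_i|)^d$.
\kkk

\begin{theorem}\label{lower}
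Every $0$-symmetric convex body $\KK\subset\R^d$ satisfies
$$
  \vein(\KK)\ge\frac{\left((d!)^2\vol(\BB_2^d)\right)^{1/d}}{\ovr(\KK)}
  \ge\sqrt{\frac{2\pi}{e^3}}\ \frac{d^{3/2}}{\ovr(\KK)} .
$$
\end{theorem}

\proof
Let $\KK\subset\conv\{p_i\}_{i\le N}$, and let ${\cal E}\supset\KK$ be a
$0$-symmetric ellipsoid. After a linear map, ${\cal E}=\BB_2^d$. Then
$\|p_i\|_{\KK}\ge|p_i|$, and Lemma~\ref{volume} gives
$$
  \Big(\sum_{i=1}^N\|p_i\|_{\KK}\Big)^d\ge(d!)^2\vol(\KK)
  =(d!)^2\vol(\BB_2^d)\ \frac{\vol(\KK)}{\vol({\cal E})} .
$$
Both ends of this inequality are unaffected by the linear map. Optimizing over
${\cal E}$ and over the $p_i$ proves the first estimate. The second is obtained
by multiplying the two inequalities in (\ref{numbers}).
\kkk

\medskip

\noindent
{\bf Remark. }
Theorem~5.2 of \cite{BL} records the slightly more precise form
$\vein(\KK)\ovr(\KK)\ge d\,\vol(\BB_2^d)^{-1/d}$ of the lower estimate in
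(\ref{old}). This also follows from Theorem~\ref{lower}, since
$(d!\,\vol(\BB_2^d))^{2/d}\ge d$ by (\ref{numbers}).

\subsection{An upper bound}

\begin{theorem}\label{upper}
Every $0$-symmetric convex body $\KK\subset\R^d$ contains points
$x_1,\dots,x_m$ with $2m\le 3d$ such that
$$
  \KK\subset\sqrt{3d}\ \conv\{\pm x_i\}_{i\le m}.
$$
Consequently, $\vein(\KK)\le(3d)^{3/2}$.
\end{theorem}

\proof
Among all finite sequences $x_1,\dots,x_m$ of points of $\KK$, of any length
and with repetitions allowed, choose one that maximizes
$$
  3^{-m}\det\Big(\sum_{i=1}^m x_i\otimes x_i\Big).
$$
The maximum exists, because $\KK$ is compact and the determinant is $O(m^d)$ as
$m\to\infty$. It is positive, because $\KK$ contains a basis. An invertible
linear map multiplies all these determinants by the same positive number, so we
may assume that
$$
  \sum_{i=1}^m x_i\otimes x_i=\Id .
$$
Neither appending a point $y\in\KK$ nor deleting a point $x_j$ can increase the
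maximized quantity. By (\ref{rankone}), this means that
$$
  1+|y|^2\le 3\qquad\mbox{and}\qquad 1-|x_j|^2\le\frac13 .
$$
Taking traces, the second inequality gives $d=\sum|x_j|^2\ge 2m/3$. Every
$y\in\KK$ can be written as $y=\sum\la x_i,y\ra x_i$, and the first inequality
gives
$$
  \sum_{i=1}^m|\la x_i,y\ra|
  \le\sqrt m\,\Big(\sum_{i=1}^m\la x_i,y\ra^2\Big)^{1/2}
  =\sqrt m\,|y|\le\sqrt{2m}\le\sqrt{3d}.
$$
Hence $\KK$ lies in the convex hull of the points $\pm\sqrt{3d}\,x_i$. There are
at most $3d$ of them, and each has $\KK$-norm at most $\sqrt{3d}$.
\kkk

\end{document}
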